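\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1}}
\newcommand{\mA}{\mathbf A}
\newcommand{\va}{\mathbf a}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vt}{\mathbf t}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\mathbf z}
\newcommand{\vrho}{\boldsymbol\rho}
\newcommand{\E}{\mathbb E}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\Cc}{C_{\rm corr}}
\DeclareMathOperator{\sign}{sign}

\title{Sharp conditions for averaged quantile Kaczmarz methods\\ on corrupted and noisy linear systems}
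\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shvaiko and Rebrova proved that averaged quantile randomized Kaczmarz (AQRK)
has an error horizon proportional to $\sqrt{\alpha/s}$, where $\alpha$ is the
stepsize and $s$ the batch size. For Gaussian-like matrices with $n$ columns,
their theorem needs a corruption fraction $\beta$ below one percent and
corruptions of order $\sqrt n$ times the noise level $r_\infty$. We prove the
same bound, for the same algorithm, under a matrix condition that is both
necessary and sufficient and under a dimension-free separation. For normalized
Gaussian rows, the critical corruption fraction is given by an explicit formula
and lies between $1/10$ and $1/8$, and the critical corruption size is
$(2+\Theta(\beta\log(1/\beta)))\,r_\infty$ for small $\beta$. We also show that
no memoryless update rule satisfies such a bound without separation. Pooling the
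screening observations removes the separation condition entirely and allows any
noise of finite variance. With a softened filter, the pooled method tolerates
every $\beta<0.239$ and uses an optimal number of queries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a linear system in which a fraction $\beta$ of the equations carry
fixed, unknown corruptions and every measurement carries new random noise.
Quantile Kaczmarz methods~\cite{HNRS,Stein} handle the corruptions by using only
equations with small residuals. Shvaiko and Rebrova~\cite{SR} showed that the
noise can be handled at the same time. Their method, AQRK, measures the accepted
equations again and averages $s$ of the resulting updates. Theorem~1
of~\cite{SR} bounds the error $\ve_k=\vx_k-\vx^\star$ by
\begin{equation}
\label{eq:SR}
\E\|\ve_k\|^2\le(1-\eta\alpha)^k\|\ve_0\|^2+\frac{\alpha\,r_\infty^2}{\eta\,s},
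\end{equation}
where $r_\infty$ bounds the noise and $\eta>0$ is a rate constant.

That theorem has two restrictive hypotheses. One is a singular value condition,
which for tall Gaussian matrices holds only when $\beta$ is below about $0.008$.
The other is a separation condition: each nonzero corruption must exceed a level
of order $\sqrt n\,r_\infty$. The case of low separation is left open
in~\cite{SR}. Ideally, \eqref{eq:SR} would hold with no separation at all, and
for every matrix on which the noiseless iteration contracts. We show that this
is false for AQRK, determine what is true instead, and show that it becomes true
once the filter is allowed to remember its observations. Our contributions are
the following.
\begin{itemize}
\item \textbf{The exact matrix condition.} Theorem~\ref{thm:main}
proves~\eqref{eq:SR} when a single matrix quantity $\mu_f$ is positive, and
Theorem~\ref{thm:sharp} shows that no such bound holds otherwise.
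Theorem~\ref{thm:main} contains the theorem of~\cite{SR}, including its
constants. For normalized Gaussian rows, it covers every $\beta<1/10$ and
stepsizes of order $\min\{s,n\}$, while no quantile level works for
$\beta\ge1/8$.

\item \textbf{The sharp separation.} The required corruption size does not grow
with the dimension. For normalized Gaussian rows and small $\beta$, it is
$(2+\Theta(\beta\log(1/\beta)))\,r_\infty$, with matching upper and lower
bounds. Below $2r_\infty$, one corrupted equation prevents convergence for every
matrix. No other memoryless rule avoids a separation condition either.

\item \textbf{No separation after pooling.} If the filter uses the mean of
several observations of each equation, then a bound of the form~\eqref{eq:SR}
holds for arbitrary corruption values and unbounded noise
(Theorem~\ref{thm:pooled}). A soft filter extends the Gaussian range to
$\beta<0.239$, and reaches error $\varepsilon$ with the optimal order of
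$n^2/\varepsilon^2$ queries (Corollary~\ref{cor:queries}).
\end{itemize}
Section~\ref{sec:setup} describes the model and the algorithms, and
Section~\ref{sec:related} reviews earlier work. The results and their proofs
are in Section~\ref{sec:conv}.

\section{Problem setup and AQRK algorithm}
\label{sec:setup}

\subsection{Problem setup}
We use the model of~\cite{SR}. The matrix $\mA\in\mathbb R^{m\times n}$ has
unit rows $\va_i^T$, and the $\ell$-th query of row $i$ returns
\[
b_i^{(\ell)}=\langle\va_i,\vx^\star\rangle+\rho_i+r_i^{(\ell)} .
\]
The corruption $\vrho\in\mathbb R^m$ is fixed and may depend on $\mA$,
$\vx^\star$ and $\vx_0$. It has at most $f=\lfloor\beta m\rfloor\ge1$ nonzero
entries. For a quantile level $q$ we put $h=\lceil qm\rceil$, and whenever the
quantile filter is used we assume $f<h<m-f$.

\subsection{Averaged quantile updates}
Each iteration of Algorithm~\ref{alg} first screens all rows and then updates
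with new observations of some eligible rows.

\begin{algorithm}[ht]
\caption{AQRK, with or without pooled screening}
\label{alg}
\begin{algorithmic}[1]
\Require $\vx_0$, $h$, and deterministic stepsizes $\alpha_k$, batch sizes $s_k$, pool sizes $p_k$
\For{$k=0,1,\ldots$}
\State $\bar b_{k,i}\gets$ mean of $p_k$ screening observations of row $i$, for $i\in[m]$
\State $d_{k,i}\gets\bar b_{k,i}-\langle\va_i,\vx_k\rangle$, for $i\in[m]$
\State $L_k\gets$ indices of the $h$ smallest $|d_{k,i}|$, and $\pi_{k,i}\gets1$ \Comment{Filter}
\State Draw $i_1,\ldots,i_{s_k}$ independently and uniformly from $L_k$
\State Obtain a new observation $\widehat b_j$ of row $i_j$, for each $j$
\State $\vx_{k+1}\gets\vx_k+\dfrac{\alpha_k}{s_k}\sum_{j}\pi_{k,i_j}
\bigl(\widehat b_j-\langle\va_{i_j},\vx_k\rangle\bigr)\va_{i_j}$
\EndFor
\end{algorithmic}
\end{algorithm}

By \emph{AQRK} we mean the case in which $p_k=1$ and each iteration screens with
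a new observation. This is the algorithm analyzed in~\cite{SR}. In the
\emph{pooled} method, screening observations may be reused in later iterations,
according to a schedule fixed in advance. The running mean, $p_k=k+1$, needs no
more queries than AQRK and stores $m$ additional numbers.

The \emph{soft filter} with parameter $\vartheta>0$ replaces line~4 by
\begin{equation}
\label{eq:soft}
L_k=[m],\qquad \pi_{k,i}=\min\Bigl\{1,\frac{\tau_k}{|d_{k,i}|}\Bigr\},\qquad
\tau_k=\frac{\vartheta}{m}\min_{|T|=f}\sum_{i\notin T}|d_{k,i}| ,
\end{equation}
with $\pi_{k,i}=1$ if $d_{k,i}=0$. It reduces the weight of a row with a large
residual instead of discarding the row.

\section{Related work}
\label{sec:related}
Randomized Kaczmarz~\cite{SV} was made robust to sparse corruption by Haddock,
Needell, Rebrova and Swartworth~\cite{HNRS}. Steinerberger~\cite{Stein} gave a
deterministic sufficient condition, which heuristically allows
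$\beta\approx0.005$ for Gaussian rows, and asked how much corruption the method
can tolerate. Averaged versions were introduced in~\cite{CJNR}. Recent work
treats subsampled quantiles~\cite{CCMW}, general losses~\cite{HMR} and general
sampling weights~\cite{GWRK}. Battaglia et al.~\cite{BCCMNW} reach
$\beta\approx0.069$ for single-row updates in a streaming model where the
corrupted positions are random and their values adversarial. Here the positions
are adversarial too, but we screen all rows and allow relaxation.

With dense noise, the bounds of~\cite{JN,CHP} have an error horizon, and
the bound~\eqref{eq:SR} of~\cite{SR} is the closest result to ours. We take
from~\cite{SR} the algorithm, the idea of re-querying, and the one-step
expansion in Lemma~\ref{lem:step}. Controlling the quantile by rejected clean
rows goes back to~\cite{HNRS,Stein}, and largest singular values of small row
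subsets appear in the analysis of hard thresholding~\cite{BJK}. The proof
in~\cite{SR} waits until the filter rejects every corrupted row, which is what
costs the factor $\sqrt n$. Our proof never needs this event.

Averaging repeated measurements is an elementary device, and the bound for
time-varying noise in~\cite{CHP} can be applied to running means under the
stronger matrix condition of that paper. The need for memory has a counterpart
in Byzantine-robust optimization~\cite{KHJ}, for a different model. The soft
filter uses Huber's weights~\cite{Huber} and is close to
QuantileSGD~\cite{HNRS}. The constant $0.239$ is the threshold of Dwork,
McSherry and Talwar~\cite{DMT} for $\ell_1$ decoding, which is also stable under
dense noise~\cite{DMT,KP}. Thus recovery in that range by linear programming is
known. What we add is an averaged row-action method that
satisfies~\eqref{eq:SR}, up to a constant, throughout it.

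\section{Convergence of AQRK}
\label{sec:conv}

\subsection{Setup for the analysis}
We write $u_k=\E\|\ve_k\|^2$. Assumption~\ref{as:noise} is in force throughout.
Assumption~\ref{as:sep} is used only where stated.

\begin{assumption}[Noise]
\label{as:noise}
The noise values of different queries are independent of one another and of the
row sampling. They have mean zero and variance at most $r_2^2$.
\end{assumption}

\begin{assumption}[Separation]
\label{as:sep}
Every noise value is at most $r_\infty$ in absolute value, and every nonzero
corruption satisfies $|\rho_i|\ge\Cc>0$. In this case we take $r_2\le r_\infty$.
\end{assumption}

Let $\smax=\|\mA\|$ and $\sigma_f=\max_{|T|=f}\|\mA_T\|$, where $\mA_T$ consists
of the rows in $T$. We call disjoint sets $I,J,R\subseteq[m]$ an
\emph{$f$-configuration} if
\[
|I|+|J|=h,\qquad |I|+|R|\ge m-f .
\]
They represent the accepted clean rows, the accepted corrupted rows and the
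rejected clean rows. These conditions imply $|J|\le f$ and
$|R|\ge m-f-h+|J|>|J|$. Define
\begin{equation}
\label{eq:mu}
\Phi_f(\vt)=\min_{(I,J,R)}\Bigl\{\|\vt_I\|^2-\|\vt_J\|_1\min_{l\in R}|t_l|\Bigr\},
\qquad
\mu_f=\min_{\|\ve\|=1}\Phi_f(\mA\ve),
\end{equation}
where the first minimum is over all $f$-configurations. Note that
$\mu_f\le\smax^2$.

\subsection{Main results}

\begin{thm}
\label{thm:main}
Let Assumption~\ref{as:sep} hold, and suppose that
\begin{equation}
\label{eq:sep}
\mu_f>0\qquad\text{and}\qquad \Cc>2r_\infty\Bigl(1+\frac{2\sigma_f^2}{\mu_f}\Bigr).
\end{equation}
For $s\ge1$, put
\[
\lambda=\frac{2r_\infty}{\Cc-2r_\infty},\qquad
\bar\mu=\mu_f-2\lambda\sigma_f^2>0,\qquad
D_s=\frac{(\smax+2\lambda\sigma_f)^2}{s}+\frac{(\smax^2+2\lambda\sigma_f^2)^2}{h}.
\]
Run AQRK with batch size $s$ and stepsize $0<\alpha<2\bar\mu/D_s$, and let
$\eta=(2\bar\mu-\alpha D_s)/h$. Then $0<\eta\alpha<1$ and, for all $k\ge0$,
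\[
u_k\le(1-\eta\alpha)^k\|\ve_0\|^2+\frac{\alpha\,r_2^2}{\eta\,s}.
\]
\end{thm}

Proposition~\ref{prop:contains} below checks that the hypotheses
of~\cite[Theorem~1]{SR} imply these, with a rate constant at least as large.
For a fixed batch size, Theorem~\ref{thm:main} gives constants $\eta>0$ and
$H<\infty$ such that
\begin{equation}
\label{eq:form}
u_k\le(1-\eta\alpha)^k\|\ve_0\|^2+H\alpha
\qquad\text{for all $k\ge0$ and all sufficiently small $\alpha>0$.}
\end{equation}
The next theorem shows that neither hypothesis in~\eqref{eq:sep} can be dropped,
whatever the constants.

We call an iteration \emph{memoryless} if
$\vx_{k+1}=\vx_k+\alpha\,G(\vd^{(1)},\ldots,\vd^{(p)},\xi_k)$. Here $p$ is fixed,
the $\vd^{(j)}\in\mathbb R^m$ are new observations of the residual vector at
$\vx_k$, and the $\xi_k$ are i.i.d.\ auxiliary variables. The measurable map $G$
may depend on $\mA$ and on the noise law, but not on $\alpha$, and it is bounded
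on bounded sets of residuals. AQRK is memoryless, with $p=s+1$.

\begin{thm}
\label{thm:sharp}
The following hold for every matrix $\mA$ with unit rows.
\begin{enumerate}
\item[(a)] Fix $\Cc$, $s$, $\alpha>0$, $\eta$ and $H$, and let the noise be zero.
If AQRK satisfies $u_1\le(1-\eta\alpha)\|\ve_0\|^2+H\alpha$ for all $\vx_0$ and
all $f$-sparse $\vrho$ obeying Assumption~\ref{as:sep}, then $\eta\le2\mu_f/h$.
\item[(b)] Let the noise be uniform on $\{-r_\infty,r_\infty\}$, and let
$\vrho=(C,0,\ldots,0)$ with $0<C<2r_\infty$. There is $c>0$ such that AQRK has
$\limsup_ku_k\ge c$ for all batch sizes and all positive stepsizes with
$\sum_k\alpha_k=\infty$.
\item[(c)] Let the noise be i.i.d.\ with a compactly supported $C^1$ density. No
memoryless iteration satisfies~\eqref{eq:form}, with a common $\eta>0$, for all
$\vx_0$ and all $\vrho$ with at most one nonzero entry.
\end{enumerate}
\end{thm}

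By part~(a), the condition $\mu_f>0$ is necessary. Moreover, the rate constant
$2\mu_f/h$, which Theorem~\ref{thm:main} approaches as $\alpha,\lambda\to0$, is
optimal. By part~(b), the constant $2$ in~\eqref{eq:sep} is optimal. Part~(c)
shows that choosing a different filter cannot remove the separation condition.

Memory does remove it. To state the result for the soft filter, let
\[
\varphi=\frac{1}{\sqrt m\,\smax}\min_{\|\ve\|=1,\ |T|=f}
\bigl(\|\mA_{T^c}\ve\|_1-\|\mA_T\ve\|_1\bigr)\le1 .
\]
Positivity of $\varphi$ is the usual condition for exact $\ell_1$ decoding.

\begin{thm}
\label{thm:pooled}
Let $\vrho$ be any $f$-sparse vector. Run the pooled method in one of the
following two settings.
\begin{enumerate}
\item[(a)] \emph{Quantile filter.} Suppose that $\mu:=\mu_{f'}>0$ for some
integer $f'$ with $f\le f'<\min\{h,m-h\}$. With $\chi=1+\sqrt{m/(f'-f+1)}$, let
\[
\eta=\frac\mu h,\qquad \nu=1+\frac{2\chi^2f}{h},\qquad
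\Gamma=\frac{5\chi^2f\sigma_f^2}{2\mu^2},\qquad
0<\alpha_k\le\frac{\mu}{4\smax^2(1/s_k+\smax^2/h)} .
\]
\item[(b)] \emph{Soft filter.} Suppose that $0<\vartheta\le\varphi/4$. With
$\psi=\vartheta\varphi^2$, let
\[
\eta=\frac{\psi\smax^2}{2m},\qquad \nu=1,\qquad \Gamma=\frac{14n}{\psi^2},\qquad
0<\alpha_k\le\frac{\psi}{1/s_k+\smax^2/m} .
\]
\end{enumerate}
Then $0<\eta\alpha_k<1$ and
\begin{equation}
\label{eq:rec}
u_{k+1}\le(1-\eta\alpha_k)u_k
+\eta\alpha_k\Bigl(\frac{\nu\alpha_k}{\eta s_k}+\frac{\Gamma}{p_k}\Bigr)r_2^2 .
\end{equation}
In particular, for constant $\alpha$ and $s$, and $p_k\ge p$,
\begin{equation}
\label{eq:pooled}
u_k\le(1-\eta\alpha)^k\|\ve_0\|^2+\frac{\nu\alpha\,r_2^2}{\eta\,s}+\frac{\Gamma r_2^2}{p}.
\end{equation}
For the running mean and $k\ge1$, the factor $1/p$ can be replaced by
$2/k+(1-\eta\alpha)^{k/2}$. Finally, $u_k\to0$ whenever $\sum_k\alpha_k=\infty$,
$\alpha_k/s_k\to0$ and $p_k\to\infty$.
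\end{thm}

Taking $f'=f$ shows that the necessary condition $\mu_f>0$ is sufficient on its
own. Taking $f'-f$ proportional to $m$ makes $\chi$ and $\nu$ constants. A single
initial pool of $p\ge\Gamma\eta s/\alpha$ observations per row
turns~\eqref{eq:pooled} into~\eqref{eq:SR}, with $(\nu+1)r_2^2$ in place of
$r_\infty^2$. With $p=1$, the theorem bounds the bias of AQRK itself when there
is no separation.

\subsection{Proof of Theorem~\ref{thm:main}}
We fix an iteration and drop the index $k$. Let $\vt=\mA\ve$, let $B$ be the
support of $\vrho$, and let $\vz$ be the screening noise, so that
\[
\vd=\vrho-\vt+\vz,\qquad \E z_i^2\le r_2^2/p_k .
\]
Define $\vc\in\mathbb R^m$ by $c_i=\pi_i(t_i-\rho_i)$ for $i\in L$ and $c_i=0$
otherwise. We write $\E_k$ for expectation conditional on everything up to and
including the filtering step. The first lemma is Steps~1 and~2
of~\cite[Lemma~3]{SR}.

\begin{lemma}[One step]
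\label{lem:step}
For either filter, $\E_k\ve_{k+1}=\ve-\alpha\mA^T\vc/|L|$ and
\[
\E_k\|\ve_{k+1}\|^2\le\|\ve\|^2-\frac{2\alpha}{|L|}\langle\vt,\vc\rangle
+\frac{\alpha^2}{|L|}\Bigl(\frac{\|\vc\|^2}{s}+\frac{\|\mA^T\vc\|^2}{|L|}\Bigr)
+\frac{\alpha^2r_2^2}{s}.
\]
\end{lemma}

\begin{proof}
We have $\ve_{k+1}=\ve-\frac\alpha s\sum_j(c_{i_j}-\pi_{i_j}r_j)\va_{i_j}$, where
the $r_j$ are the update noises. Given the sampled rows, the $r_j$ are
independent and centered, so they add at most $\alpha^2r_2^2/s$ to the second
moment. The vectors $c_{i_j}\va_{i_j}$ are i.i.d.\ with mean $\mA^T\vc/|L|$ and
second moment $\|\vc\|^2/|L|$. Expanding the square gives the claim.
\end{proof}

The next lemma is the main step. It splits the update into a part that a
noiseless adversary could have produced and a remainder on the corrupted rows.

\begin{lemma}[Splitting]
\label{lem:split}
Consider the quantile filter, with any $\vz$ and any rule for ties. Let
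$f\le f'<\min\{h,m-h\}$, and let $\zeta$ be the $(f'-f+1)$-th largest of the
$|z_i|$. Then $\vc=\vv+\vw$, where $\vw$ is supported on $L\cap B$ and
\[
\langle\vt,\vv\rangle\ge\mu_{f'}\|\ve\|^2,\qquad
\|\vv\|\le\smax\|\ve\|,\qquad |w_i|\le\zeta+|z_i| .
\]
If $f'=f$ and Assumption~\ref{as:sep} holds with $\Cc>2r_\infty$, then also
$\|\vw\|\le2\lambda\sigma_f\|\ve\|$.
\end{lemma}

\begin{proof}
Let $B'$ be the union of $B$ and the indices of the $f'-f$ largest $|z_i|$. The
sets
\[
I=L\setminus B',\qquad J=L\cap B',\qquad R=[m]\setminus(L\cup B')
\]
form an $f'$-configuration. Let $y=\min_{l\in R}|t_l|$. A row attaining this
minimum is clean and rejected, and its absolute residual is at most $y+\zeta$.
Hence every $i\in L$ has $|d_i|\le y+\zeta$, and so
\begin{equation}
\label{eq:accepted}
|t_i-\rho_i|\le y+\zeta+|z_i| .
\end{equation}
On $L\cap B$, let $v_i$ be the point of $[-y,y]$ closest to $c_i$. Elsewhere, let
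$v_i=c_i$. The claims about the support and entries of $\vw=\vc-\vv$ follow
from~\eqref{eq:accepted}. Since $v_i=t_i$ on $L\setminus B$ and $|R|\ge|J|$,
\[
\langle\vt,\vv\rangle\ge\|\vt_I\|^2-y\|\vt_J\|_1\ge\mu_{f'}\|\ve\|^2,\qquad
\|\vv\|^2\le\|\vt_L\|^2+|J|y^2\le\|\vt_L\|^2+\|\vt_R\|^2\le\|\vt\|^2 .
\]

For the last claim, $J=L\cap B$. For $i\in J$, \eqref{eq:accepted} gives
$\Cc\le|\rho_i|\le|t_i|+y+2r_\infty$. Therefore
\[
|w_i|\le2r_\infty=\lambda(\Cc-2r_\infty)\le\lambda(|t_i|+y),
\]
and $\|\vw\|\le\lambda(\|\vt_J\|+\sqrt{|J|}\,y)$. Both terms in parentheses are at
most $\sigma_f\|\ve\|$. For the second, use any $|J|\le f$ rows of $R$.
\end{proof}

Since $\vw$ has at most $f$ nonzero entries, Lemma~\ref{lem:split} gives
\begin{equation}
\label{eq:three}
\begin{gathered}
\langle\vt,\vc\rangle\ge\mu_{f'}\|\ve\|^2-\sigma_f\|\ve\|\|\vw\|,\\
\|\vc\|\le\smax\|\ve\|+\|\vw\|,\qquad
\|\mA^T\vc\|\le\smax^2\|\ve\|+\sigma_f\|\vw\| .
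\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f'=f$, and insert $\|\vw\|\le2\lambda\sigma_f\|\ve\|$
into~\eqref{eq:three}. Lemma~\ref{lem:step} then gives
\[
\E_k\|\ve_{k+1}\|^2\le\Bigl(1-\frac{2\alpha\bar\mu-\alpha^2D_s}{h}\Bigr)\|\ve_k\|^2
+\frac{\alpha^2r_2^2}{s}
=(1-\eta\alpha)\|\ve_k\|^2+\frac{\alpha^2r_2^2}{s}.
\]
We have $0<\eta\alpha\le\bar\mu^2/(hD_s)<1$, because $\bar\mu\le\smax^2$ and
$hD_s>\smax^4$. Taking expectations and summing the geometric series completes
the proof.
\end{proof}

We now compare with~\cite{SR}, where $h=qm$ and $f=\beta m$ are integers. Put
\[
\omega=(1-q-\beta)^{-1/2},\qquad P=\sqrt\beta\,\omega\smax^2,\qquad
\mu_{\rm SR}=\min_{|T|=h-f}\sigma_{\min}(\mA_T)^2-2P .
\]
Theorem~1 of~\cite{SR} has parameters $\gamma\in(0,1/2]$ and $\delta>1$, and rate
constant $\eta_{\rm SR}=2(1-\gamma)(1-\delta^{-1})\mu_{\rm SR}/h$. Its hypotheses
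imply
\begin{equation}
\label{eq:SRhyp}
\mu_{\rm SR}>0,\qquad
\alpha\le\frac{2\gamma\mu_{\rm SR}}{\smax^2(1/s+\smax^2/h)},\qquad
\Cc>2r_\infty\Biggl(1+\sqrt{\frac{8\delta\sqrt\beta\,m}{\omega(1-\gamma)\mu_{\rm SR}}}\Biggr).
\end{equation}

\begin{proposition}
\label{prop:contains}
Under~\eqref{eq:SRhyp}, Theorem~\ref{thm:main} applies and $\eta\ge\eta_{\rm SR}$.
\end{proposition}

\begin{proof}
In any $f$-configuration, $|I|\ge h-f$ and $|R|\ge m/\omega^2$. For unit $\ve$,
it follows that
$\|\vt_J\|_1\min_R|t_l|\le\sqrt\beta\,\omega\|\vt_J\|\|\vt_R\|\le P/2$. Thus
$\mu_f\ge\mu_{\rm SR}+3P/2$.

Let $M=(1-\gamma)\mu_{\rm SR}/\delta$ and $X=2\lambda\sigma_f\smax$. The last
condition in~\eqref{eq:SRhyp} and $\sigma_f^2\le\beta m$ give $X^2\le MP/2$. Since
$\mu_{\rm SR}+2P\le\smax^2$, we have $MP\le\smax^4/8$, and so $X\le\smax^2/4$.
The stepsize condition now gives
\[
\tfrac12\alpha D_s\le\gamma\mu_{\rm SR}(1+X/\smax^2)^2\le\gamma\mu_{\rm SR}+\tfrac98X .
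\]
Also $2\lambda\sigma_f^2\le X$, and $\frac{17}8X\le M+P$ by the
arithmetic--geometric mean inequality. Therefore
\[
\bar\mu-\tfrac12\alpha D_s\ge(1-\gamma)\mu_{\rm SR}+\tfrac32P-\tfrac{17}8X
\ge(1-\gamma)\mu_{\rm SR}-M=\tfrac12h\eta_{\rm SR}>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We need two lemmas. The first identifies the worst configuration, and the second
turns~\eqref{eq:form} into a statement about a single step.

\begin{lemma}[Worst configuration]
\label{lem:sorted}
Let $y_1\le\dots\le y_m$ be the sorted values $|t_i|$. Then
\[
\Phi_f(\vt)=\min_{0\le g\le j\le f}\Biggl\{\sum_{l=1}^{h-j}y_l^2
-y_{h+f-j-g+1}\Biggl(\sum_{l=h+f-2j+1}^{h+f-j-g}y_l+\sum_{l=m-g+1}^{m}y_l\Biggr)\Biggr\},
\]
and some minimizing configuration has $\max_I|t_i|\le\min_R|t_l|$.
\end{lemma}

\begin{proof}
Label the rows in sorted order. Given a configuration, let $j=|J|$, let $l_0$ be
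the first index in $R$, and let $g$ be the number of indices of $J$ after $l_0$.
Then $m-l_0+1\ge|R|+g\ge m-f-h+j+g$, so $l_0\le h+f-j-g+1$. The other $j-g$
indices of $J$ precede $l_0$. Thus the value of the configuration is at least the
expression in braces. Equality holds when $I=\{1,\ldots,h-j\}$, the set $J$
consists of the indices in the two inner sums, and
$R=\{h+f-j-g+1,\ldots,m-g\}$.
\end{proof}

\begin{lemma}[Drift test]
\label{lem:drift}
Let $\ve_{k+1}=\ve_k+\alpha G_k$. Suppose that $\|G_k\|\le M$ and
$\E[\langle\ve_k,G_k\rangle\mid\ve_k]\ge-c$ whenever
$\|\ve_k-\ve_0\|\le\varrho$, where $M,\varrho>0$ and $c\in\mathbb R$ do not depend
on $\alpha$. If~\eqref{eq:form} holds, then $\eta\|\ve_0\|^2\le2c$.
\end{lemma}

\begin{proof}
Fix $0<T\le\varrho/M$ and let $k=\lfloor T/\alpha\rfloor$. The first $k$ iterates
stay within distance $\varrho$ of $\ve_0$, so $u_k\ge\|\ve_0\|^2-2ck\alpha$.
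Letting $\alpha\to0$ in~\eqref{eq:form} gives
$\|\ve_0\|^2-2cT\le e^{-\eta T}\|\ve_0\|^2$. Now let $T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Part (a).} Take a unit vector $\ve_0$ attaining $\mu_f$ and a minimizing
configuration as in Lemma~\ref{lem:sorted}. Let $y=\min_R|t_l|$ and
$0<\epsilon<1$. Choose $\vrho$ to vanish on $I\cup R$, to satisfy
$\rho_i-t_i=(1-\epsilon)y\sign(t_i)$ on $J$, and to satisfy $|\rho_i-t_i|>y$ on
the remaining rows. If $y>0$, then $L$ consists of $J$ and of clean rows with the
same values $|t_i|$ as those in $I$. If $y=0$, then $\vc=0$ and $\mu_f=0$. In both
cases $\langle\vt,\vc\rangle=\mu_f+\epsilon y\|\vt_J\|_1$.

Multiply $\ve_0$ and $\vrho$ by a large number $N$, so that
Assumption~\ref{as:sep} holds. Since
$u_1\ge\|\ve_0\|^2-2\alpha\E\langle\vt,\vc\rangle/h$, the assumed bound gives
$\eta\le2(\mu_f+\epsilon y\|\vt_J\|_1)/h+H/N^2$. Let $N\to\infty$ and then
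$\epsilon\to0$.

\proofstep{Part (b).} Let $\varrho=(r_\infty-|C-r_\infty|)/2>0$ and
$c=\min\{\varrho^2/4,\,C^2/(64h^2)\}$. If $\|\ve_k\|<\varrho$ and
$z_1=-r_\infty$, then $|d_1|<r_\infty-\varrho<|d_i|$ for all $i\ne1$, so row $1$
is eligible. Whenever $u_k\le c$, Markov's inequality therefore gives
$\mathbb P(1\in L_k)\ge3/8$. By Lemma~\ref{lem:step},
\[
\E\langle\va_1,\ve_{k+1}-\ve_k\rangle
\ge\frac{\alpha_k}{h}\bigl(C\,\mathbb P(1\in L_k)-h\sqrt{u_k}\bigr)
\ge\frac{\alpha_kC}{4h}.
\]
If $u_k\le c$ held for all large $k$, then $\E\langle\va_1,\ve_k\rangle$ would
tend to infinity while remaining at most $\sqrt c$. This is impossible.

\proofstep{Part (c).} Let $F(\vv)$ be the mean of $G$ when the noiseless residual
vector is $\vv$. It is the integral of a locally bounded function against
translates of a compactly supported $C^1$ density, so $F$ is $C^1$. Suppose
that~\eqref{eq:form} holds as stated. Lemma~\ref{lem:drift} and continuity give
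\[
\langle\ve,F(\vrho-\mA\ve)\rangle\le-\tfrac12\eta\|\ve\|^2
\]
for all $\ve$ and all $\vrho$ with at most one nonzero entry. Divide by $\|\ve\|$
and let $\ve\to0$ along each ray. This gives $F(\vrho)=0$. Thus $F$ vanishes on
every coordinate axis, so its derivative at the origin is zero and
$F(-\mA\ve)=o(\|\ve\|)$. This contradicts the displayed inequality for $\vrho=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pooled}}
The pooled noise $\vz$ may be correlated with $\ve$. This causes no difficulty,
since the estimates below hold for every $\vz$ and we take expectations only at
the end.

\begin{proof}
\emph{Step 1: the quantile filter.} Let $W=\|\vw\|$. Lemma~\ref{lem:split} gives
$W\le\sqrt f\,\zeta+\|\vz_B\|$, and $\zeta^2\le\|\vz\|^2/(f'-f+1)$. By Minkowski's
inequality, $\E W^2\le\chi^2fr_2^2/p_k$. By Lemma~\ref{lem:step}
and~\eqref{eq:three},
\begin{align*}
\E_k\|\ve_{k+1}\|^2\le\|\ve\|^2
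&-\frac\alpha h\bigl(2\mu\|\ve\|^2-2\sigma_f\|\ve\|W\bigr)\\
&+\frac{2\alpha^2}{h}\Bigl(\smax^2\Bigl(\frac1s+\frac{\smax^2}{h}\Bigr)\|\ve\|^2
+\frac{W^2}{s}+\frac{\sigma_f^2W^2}{h}\Bigr)+\frac{\alpha^2r_2^2}{s}.
\end{align*}
The stepsize condition gives $2\alpha\smax^2(1/s+\smax^2/h)\le\mu/2$ and
$2\alpha/h\le1/(2\mu)$. In particular, $\eta\alpha\le1/4$. Using
$2\sigma_f\|\ve\|W\le\frac\mu2\|\ve\|^2+2\sigma_f^2W^2/\mu$, we obtain
\[
\E_k\|\ve_{k+1}\|^2\le(1-\eta\alpha)\|\ve\|^2+\eta\alpha\,\frac{5\sigma_f^2W^2}{2\mu^2}
+\frac{\alpha^2}{s}\Bigl(r_2^2+\frac{2W^2}{h}\Bigr).
\]
Taking expectations proves~\eqref{eq:rec}.

\proofstep{Step 2: the soft filter.} Enlarge $B$ to exactly $f$ rows, and put
$X=\smax\|\ve\|$, $Z=\|\vz\|$ and $\theta=\sqrt m\,\tau$. Let $T$ attain the
minimum in~\eqref{eq:soft}. Then
\[
\|\vt\|_1-\|\vt_T\|_1-\|\vt_B\|_1-\|\vz\|_1\le\|\vd_{T^c}\|_1
\le\|\vd_{B^c}\|_1\le\|\vt\|_1+\|\vz\|_1 .
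\]
Both $\|\vt\|_1-2\|\vt_T\|_1$ and $\|\vt\|_1-2\|\vt_B\|_1$ are at least
$\sqrt m\,\varphi X$. Hence
\begin{equation}
\label{eq:theta}
\vartheta(\varphi X-Z)\le\theta\le\vartheta(X+Z).
\end{equation}
Every row satisfies $|c_i|=\pi_i|z_i-d_i|\le\tau+|z_i|$. For $i\notin B$ and
$\tau>0$,
\[
c_it_i=\pi_it_i^2\ge\frac{\tau t_i^2}{|t_i|+\tau+|z_i|}\ge\tau(|t_i|-\tau-|z_i|),
\]
and the outer inequality is trivial for $\tau=0$. Summing over all rows gives
$\langle\vt,\vc\rangle\ge\theta(\varphi X-\theta-Z)-XZ$. By~\eqref{eq:theta} and
$\vartheta\le\varphi/4\le1/4$,
\[
\langle\vt,\vc\rangle\ge\theta\bigl(\tfrac34\varphi X-\tfrac54Z\bigr)-XZ
\ge\tfrac34\psi X^2-\tfrac32XZ-\tfrac5{16}Z^2
\ge\frac\psi2X^2-\frac3\psi Z^2 .
\]
Also $\|\vc\|^2\le(\theta+Z)^2\le\frac18X^2+\frac{25}8Z^2$. Lemma~\ref{lem:step},
the stepsize condition and $\psi\le1/4$ now give
\[
\E_k\|\ve_{k+1}\|^2
\le\|\ve\|^2-\frac\alpha m\bigl(2\langle\vt,\vc\rangle-\psi\|\vc\|^2\bigr)+\frac{\alpha^2r_2^2}{s}
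\le(1-\eta\alpha)\|\ve\|^2+\frac{7\alpha Z^2}{\psi m}+\frac{\alpha^2r_2^2}{s}.
\]
Since $\E Z^2\le mr_2^2/p_k$ and $\smax^2\ge m/n$, this proves~\eqref{eq:rec}.
Here $\eta\alpha\le\psi^2/2$.

\proofstep{Step 3: consequences.} Iterating~\eqref{eq:rec}
gives~\eqref{eq:pooled}. For the running mean, $1/p$ is replaced by
$\sum_{j<k}\eta\alpha(1-\eta\alpha)^{k-1-j}/(j+1)$. The terms with $j+1\ge k/2$
sum to at most $2/k$, and the others sum to at most $(1-\eta\alpha)^{k/2}$. For
the last claim, \eqref{eq:rec} gives
$(u_{k+1}-\epsilon)_+\le(1-\eta\alpha_k)(u_k-\epsilon)_+$ for each $\epsilon>0$
and all large $k$. The product of these factors tends to zero.
\end{proof}

\subsection{Interpretation under random design}
From now on, the rows of $\mA$ are independent and uniform on the unit sphere,
and $0<\beta<q<1-\beta$ are fixed. We say that a statement holds \emph{with high
probability} if it holds with probability at least $1-e^{-c_0m}$ whenever
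$n\ge n_0$ and $m\ge C_0n$. The positive constants $c_0,n_0,C_0$ depend only on
the fixed parameters.

Let $Q$ be the quantile function of the absolute value of a standard normal
variable. Define
\begin{gather*}
\Psi(q,\beta)=\min_{0\le g\le a\le\beta}\Biggl\{\int_0^{q-a}Q^2
-Q(q+\beta-a-g)\Biggl(\int_{q+\beta-2a}^{q+\beta-a-g}Q+\int_{1-g}^1Q\Biggr)\Biggr\},\\
\Lambda(\beta)=\int_0^{1-\beta}Q-\int_{1-\beta}^1Q .
\end{gather*}
Both functions are continuous. We have $\Lambda(\beta)>0$ exactly when
$\beta<\beta_{\ell_1}=0.239\ldots$, where $Q(1-\beta_{\ell_1})=\sqrt{2\log2}$.

\begin{lemma}[Random matrices]
\label{lem:random}
Fix $\epsilon>0$. With high probability,
\[
\Bigl|\frac nm\mu_f-\Psi(q,\beta)\Bigr|\le\epsilon,\qquad
\smax^2\le\frac{2m}{n},\qquad \sigma_f^2\le C\beta\log\Bigl(\frac e\beta\Bigr)\frac mn,
\]
where $C$ is an absolute constant. If $\Lambda(\beta)>0$, then
$\varphi\ge\Lambda(\beta)/2$ with high probability.
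\end{lemma}

\begin{proof}
For a fixed set $T$, \cite[Theorem~4.6.1]{V} gives
$\sqrt n\|\mA_T\|\le\sqrt{|T|}+C(\sqrt n+x)$ with probability at least
$1-2e^{-x^2}$. For $\smax$, take $T=[m]$ and $x$ a small multiple of $\sqrt m$. For
$\sigma_f$, take $x^2=2\beta m\log(e/\beta)$ and a union bound over the at most
$(e/\beta)^{\beta m}$ sets of size $f$.

The slabs $\{\va:|\langle\va,\ve\rangle|\le x\}$ have VC dimension $O(n)$. The
expected largest difference between their empirical and true probabilities is
thus $O(\sqrt{n/m})$~\cite[Theorem~8.3.23]{V}. By the bounded differences
inequality, this difference is smaller than any fixed constant with high
probability. Moreover, $\sqrt n\langle\va_i,\ve\rangle$ converges in law to a
standard normal variable as $n\to\infty$. Let $Y_1(\ve)\le\dots\le Y_m(\ve)$ be
the sorted values $\sqrt n|\langle\va_i,\ve\rangle|$. It follows that, for each
fixed $\epsilon'>0$, with high probability,
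\begin{equation}
\label{eq:order}
|Y_l(\ve)-Q(l/m)|\le\epsilon'\qquad\text{for all unit $\ve$ and all $l\le(1-\epsilon')m$.}
\end{equation}
By the Cauchy--Schwarz inequality and the bound on $\smax$, the remaining
$Y_l(\ve)$ sum to $O(\sqrt{\epsilon'}\,m)$.

In Lemma~\ref{lem:sorted}, all indices outside the last sum are at most $h+f+1$,
and $q+\beta<1$. Hence, as $\epsilon'\to0$ and $m\to\infty$, the expression there
multiplied by $n/m$ converges to the expression defining $\Psi$, uniformly in
$\ve$, $j$ and $g$. Likewise, the minimum defining $\varphi$, multiplied by
$\sqrt n/m$, converges to $\Lambda(\beta)$. Together with
$\sqrt m\,\smax\le m\sqrt{2/n}$, this gives the last claim.
\end{proof}

\begin{corollary}[Random design]
\label{cor:random}
The statements about AQRK below hold with high probability.
\begin{enumerate}
\item[(a)] If $\Psi(q,\beta)>0$, there are $C_1,c_1>0$, depending only on $q$ and
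$\beta$, with the following property. Under Assumption~\ref{as:sep} with
$\Cc\ge C_1r_\infty$, and for all $s\ge1$ and $0<\alpha\le c_1\min\{s,n\}$,
\[
\E\bigl[\|\ve_k\|^2\bigm|\mA\bigr]\le\Bigl(1-\frac{c_1\alpha}{n}\Bigr)^k\|\ve_0\|^2
+\frac{\alpha\,n\,r_2^2}{c_1s}.
\]
If $\Psi(q,\beta)<0$, then no bound of the form~\eqref{eq:form} holds uniformly in
$\vx_0$ and $\vrho$, for any $\Cc$.
\item[(b)] We have $\Psi(0.9,\beta)>0$ for all $\beta<1/10$, and
$\Psi(q,\beta)<0$ for all $q$ when $\beta\ge1/8$.
\item[(c)] For fixed $q$ and all sufficiently small $\beta$, one can take
$C_1=2+C_q\beta\log(1/\beta)$ in~(a), where $C_q$ depends only on $q$.
Conversely, for $\Cc=(2+\frac1{64}\beta\log(1/\beta))r_\infty$, there are
$\vx_0$, $\vrho$ and a noise law obeying Assumption~\ref{as:sep} for
which~\eqref{eq:form} fails for every $s$, $\eta>0$ and $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
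\emph{Part (a).} By Lemma~\ref{lem:random}, $\mu_f$ and $\smax^2$ are of order
$m/n$. Choose $C_1\ge2+8\sigma_f^2/\mu_f$, using the bounds of that lemma. Then
$\bar\mu\ge\mu_f/2$ and $D_s=O((m/n)(1/s+1/n))$, so Theorem~\ref{thm:main} gives
the first claim. The second follows from Theorem~\ref{thm:sharp}(a).

\proofstep{Part (b).} Let $\phi$ be the standard normal density. For $x=Q(p)$,
\[
S(p):=\int_0^pQ^2=p-2x\phi(x),\qquad \int_p^1Q=2\phi(x).
\]
Let $q=0.9$ and $\beta<0.1$. For $0<a\le\beta$, the product subtracted in $\Psi$
is at most $Q(1-a)\int_{1-a}^1Q=2x\phi(x)$, where $x=Q(1-a)\ge Q(0.9)>1$. This
decreases in $x$, so it is less than $0.340$. Since $S(0.8)>0.350$, we get
$\Psi>0$.

Now let $\beta\ge1/8$ and $p=q-\beta<3/4$. The choice $g=a=\beta$ gives
$\Psi\le S(p)-Q(p)\int_{7/8}^1Q$. The ratio $S(p)/Q(p)$ is the mean of
$2x^2\phi(x)$ over $[0,Q(p)]$, and this function increases on $[0,\sqrt2]$. Hence
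$S(p)/Q(p)\le S(3/4)/Q(3/4)<0.241$, whereas $\int_{7/8}^1Q>0.245$.

\proofstep{Part (c).} As $\beta\to0$, we have $\Psi(q,\beta)\to S(q)>0$. So
Lemma~\ref{lem:random} gives $8\sigma_f^2/\mu_f\le C_q\beta\log(1/\beta)$, which
proves the first claim.

For the converse, write $r=r_\infty>0$, and let the noise be uniform on
$\{-r,r\}$. Put $Q_1=Q(1-\beta)$, $Q_2=Q(1-q/2)$ and $\epsilon=\beta Q_1r/16$.
Since $Q_1^2\sim2\log(1/\beta)$, for small $\beta$ we have
\[
\beta<q/4,\qquad Q_1\ge8Q_2,\qquad Q_1^2\ge\log(1/\beta),\qquad 2\epsilon Q_2<r .
\]
Take any $\ve_0$ of norm $\epsilon\sqrt n$, put $\vt=\mA\ve_0$, and let $B$ index
the $f$ largest $|t_i|$. By Lemma~\ref{lem:random} and~\eqref{eq:order}, with high
probability
\[
\|\vt\|^2\le2m\epsilon^2,\qquad \min_B|t_i|\ge\epsilon Q_1/2,\qquad
\|\vt_B\|_1\ge\epsilon\beta mQ_1/2,
\]
and at most $h-f$ of the $|t_i|$ exceed $\epsilon Q_2$. Set
$\rho_i=t_i+(2r-2\epsilon Q_2)\sign(t_i)$ on $B$, and $\rho_i=0$ elsewhere. On
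$B$, we have $|\rho_i|\ge2r+\epsilon Q_1/4\ge\Cc$.

Each $i\in B$ has $|d_i|=r-2\epsilon Q_2$ with probability $1/2$. All but at most
$h-f$ clean rows have $|d_l|\ge r-\epsilon Q_2$. Thus each $i\in B$ is eligible
with probability at least $1/2$, and when eligible it has $c_it_i\le-r|t_i|$. So
\[
\E\langle\vt,\vc\rangle\le\|\vt\|^2-\frac r2\|\vt_B\|_1\le2m\epsilon^2-4m\epsilon^2<0 .
\]
The residual comparison and this inequality have positive margins, so they persist
for errors in a small ball around $\ve_0$. Lemma~\ref{lem:drift} with $c=0$ rules
out~\eqref{eq:form}.
\end{proof}

For comparison, in the same limit the condition $\mu_{\rm SR}>0$ requires
$S(q-\beta)\ge2\sqrt\beta\,\omega$. This forces
$\beta\le\frac14\max_pS(p)^2(1-p)$, which evaluates numerically to just under
$0.008$.

\subsection{The number of queries}
Screening all $m$ rows is wasteful when $m\gg n$. Since the corruption is fixed,
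one can instead choose a subset of the rows once and keep it.

\begin{corollary}[Optimal query count]
\label{cor:queries}
Fix $\beta<\beta_{\ell_1}$, and let $\varepsilon>0$, $r_2$ and a bound
$U\ge\|\ve_0\|^2$ be given. For $n\ge n_0$ and $m\ge m_1=\lceil C_0n\rceil$, choose
$m_1$ rows uniformly at random, independently of $\mA$ and $\vrho$. With
probability at least $1-2e^{-cn}$ over $\mA$ and this choice, the pooled method
with the soft filter on these rows has parameters for which $u_K\le\varepsilon^2$,
where $K=O(\log(2+U/\varepsilon^2))$, after
\[
O\bigl(n^2r_2^2/\varepsilon^2+nK\bigr)\quad\text{queries.}
\]
The constants depend only on $\beta$. If $\Psi(q,\beta)>0$, the same holds for the
quantile filter, with constants depending also on $q$.

Conversely, let $\vrho=0$, let the noise be $N(0,r_2^2)$, and let
$\vx^\star\sim N(0,(U/n)\mathbf I)$. Any estimator based on $N$ adaptively chosen
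queries has mean-square error at least $(1/U+N/(n^2r_2^2))^{-1}$. Thus
$N\ge n^2r_2^2/(2\varepsilon^2)$ is necessary when $U\ge2\varepsilon^2$.
\end{corollary}

\begin{proof}
Choose $\beta<\beta_1<\beta_2$ so close to $\beta$ that $\Lambda(\beta_2)>0$, or
$\Psi(q,\beta_2)>0$ for the quantile filter. By Hoeffding's inequality, at most
$\beta_1m_1$ of the chosen rows are corrupted, except with probability $e^{-cn}$.
The chosen rows are again independent and uniform, so Lemma~\ref{lem:random}
applies to them. Use Theorem~\ref{thm:pooled} with $f=\lfloor\beta_1m_1\rfloor$, and
with $\vartheta=\Lambda(\beta_1)/8$ or $f'=\lfloor\beta_2m_1\rfloor$. Then $\eta$ is
of order $1/n$, $\nu=O(1)$ and $\Gamma=O(n)$. A stepsize $\alpha=cn$ is admissible
for all $s_k\ge n$. Hence, for a constant $\theta<1$ and a fixed pool of size $p$,
\[
u_{k+1}\le\theta u_k+Cr_2^2\bigl(n^2/s_k+n/p\bigr).
\]
Take $K=\lceil\log(2+3U/\varepsilon^2)/\log(1/\theta)\rceil$ and, for a large
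constant $C'$,
\[
p=1+\lceil C'nr_2^2/\varepsilon^2\rceil,\qquad
s_k=n+\bigl\lceil C'n^2r_2^2\varepsilon^{-2}\theta^{(K-1-k)/2}\bigr\rceil .
\]
Summing the geometric series gives $u_K\le\varepsilon^2$. The number of queries is
$m_1p+\sum_{k<K}s_k$, which is of the stated order.

For the converse, the posterior law of $\vx^\star$ after querying rows
$i_1,\ldots,i_N$ is Gaussian with precision matrix
$\mathbf P=(n/U)\mathbf I+r_2^{-2}\sum_j\va_{i_j}\va_{i_j}^T$, however the rows
were chosen. The conditional mean-square error is therefore at least
$\operatorname{tr}\mathbf P^{-1}\ge n^2/\operatorname{tr}\mathbf P$, and
$\operatorname{tr}\mathbf P=n^2/U+N/r_2^2$.
\end{proof}

\section{Conclusions and future directions}
AQRK satisfies a bound of the form~\eqref{eq:SR} for sufficiently separated
corruptions exactly when $\mu_f>0$. For normalized Gaussian rows, the separation
needed does not depend on the dimension, and it tends to twice the noise level as
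$\beta\to0$. No memoryless rule can do without separation, but pooled screening
can, at the optimal query cost.

Some questions remain. Our necessity result for $\mu_f$ concerns bounds that
contract from the first iteration. It does not exclude convergence after an
initial increase of the error, or for corruptions chosen without knowledge of
$\mA$, as in most of the experiments of~\cite{SR} with $\beta=0.3$. We also do not
know whether a row-action method can tolerate adversarial corruption fractions
between $0.239$ and $1/2$.

\end{document}
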